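# Which sets are gradient ranges of bump functions?

Claude

*Autonomous unpublished manuscript*

**Abstract.** We characterize the gradient ranges of compactly supported $C^1$ functions on $\mathbb R^n$. Apart from $\{0\}$, they are exactly the closed sets whose interior is connected, dense, contains the origin, and has Sierpiński's property S. We also characterize the closed sets that are gradient ranges of everywhere differentiable bumps. For these, property S is replaced by accessibility of the boundary points. For $C^{1,\alpha}$ bumps we find the optimal exponent for cusps of the range.

## 1. Introduction

A *bump* is a nonzero function $f:\mathbb R^n\to\mathbb R$ with compact support. *Differentiable* means Fréchet differentiable at every point. We write $G_f=\nabla f(\mathbb R^n)$, and $B(p,r)$ is the open Euclidean ball.

The problem of deciding which sets occur as $G_f$ for a $C^1$ bump goes back to Borwein, Fabian, Kortezov and Loewen [BFKL].

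### Previous results

**Necessary conditions.** For a $C^1$ bump, $G_f$ is compact, connected and locally connected, and $0\in\operatorname{int}G_f$. It was asked in [BFKL], and again in [HU, Problem 4], whether $G_f$ must be the closure of its interior. This was proved

- in the plane by Gaspari [Ga] for $C^2$ bumps, by Kolář and Kristensen [KK] under a condition on the modulus of continuity of $\nabla f$, and by Korobkov [Ko] for $C^1$ bumps;
- in all dimensions by Rifford [Ri] for $C^{n+1}$ bumps (the $C^2$ case also follows from [HN]);
- in all dimensions for $C^1$ bumps by Hu [Hu] in September 2026, using symplectic rigidity.

Hu's theorem is the strongest necessary condition we know of. For differentiable bumps, Malý's Darboux theorem [Ma] shows that $G_f$ is connected.

**Sufficient conditions.** By [BFKL], a finite union of strictly convex bodies is a $C^1$ gradient range if its interior is connected and contains $0$. More general conditions were given by Gaspari [Ga] and by Azagra, Fabian and Jiménez-Sevilla [AFJ]. In infinite dimensions, analytic sets satisfying a path condition are realized in [Ga, FKK].

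### Results

Let $\Omega\subset\mathbb R^n$ be open. A point $p$ is *accessible from* $\Omega$ if there is a path $\gamma:[0,1]\to\mathbb R^n$ with $\gamma([0,1))\subset\Omega$ and $\gamma(1)=p$.

The set $\Omega$ has *property S* if for every $\varepsilon>0$ there is a finite set $F\subset\Omega$ such that each point of $\Omega$ is joined to a point of $F$ by a path in $\Omega$ of diameter less than $\varepsilon$. For open sets this is equivalent to Sierpiński's definition, which asks that $\Omega$ be a finite union of arbitrarily small connected sets. It implies that $\Omega$ is bounded.

**Theorem A.** *Let $n\ge1$. A set $K\subset\mathbb R^n$ is the gradient range of a $C^1$ bump if and only if $K=\overline{\operatorname{int}K}$ and $\operatorname{int}K$ is connected, contains $0$, and has property S.*

**Theorem B.**

1. *Let $f$ be a differentiable bump and let $\Omega=\operatorname{int}\overline{G_f}$. Then $\Omega$ is connected and contains $0$, and every point of $G_f$ is accessible from $\Omega$.*
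2. *Let $\Omega$ be a connected open set containing $0$. Let $A\supset\Omega$ be an analytic set all of whose points are accessible from $\Omega$. Then $A=G_f$ for some differentiable bump $f$.*

*Consequently, a closed set $K$ is the gradient range of a differentiable bump if and only if $\operatorname{int}K$ is connected and contains $0$, and every point of $K$ is accessible from $\operatorname{int}K$. The closures of gradient ranges of differentiable bumps are exactly the closures of connected open sets containing $0$.*

**Theorem C.** *Let $f$ be a $C^{1,\alpha}$ bump, where $0<\alpha\le1$. There is $c>0$ such that, for all $p\in G_f$ and $0<r\le1$, the set $G_f\cap B(p,r)$ contains a ball of radius $c\,r^{1+1/\alpha}$. For $n\ge2$ the exponent cannot be lowered.*

The main new assertions are the necessity of connectedness and of property S in Theorem A, Theorem B(1), the resulting characterizations, and Theorem C. Theorem B(1) contains Hu's theorem for bumps and does not require the gradient to be continuous. We do not claim the "if" half of Theorem A as new, since sufficient conditions of this uniform type appear in [Ga, AFJ].

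Two examples show that the new conditions go beyond those listed above. Both are locally connected continua that equal the closure of their interior and contain $0$ in that interior.

**Example 1.** For $n\ge2$, let $K=\overline{B(0,1)}\cup\overline{B(2e_1,1)}$. Its interior is disconnected. So $K$ is not even the closure of the gradient range of a differentiable bump.

**Example 2.** From $[-2,2]^2$ remove the open discs of radius $r_k=2^{-k-3}$ centred at $(2^{-k}-1,\,2jr_k)$, where $k\ge1$, $j\in\mathbb Z$ and $|2jr_k|\le1$. For each $k$ these form a vertical wall of tangent discs. The remaining set $K$ has connected interior, and all its points are accessible from the interior. Points of the horizontal axis lying in different corridors between walls cannot be joined in $\operatorname{int}K$ by a path of diameter less than $1$, so property S fails. Thus $K$ is the gradient range of a differentiable Lipschitz bump but of no $C^1$ bump.

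### Methods

The constructions in Section 2 use the key idea of Daniilidis, Deville and Tapia-García [DDT]. They code a family of target sets by a Cantor set or an interval. They then plant disjoint bumps whose size is negligible compared with their distance to the accumulation set, which preserves differentiability. We iterate this planting along a tree, so that the coded objects are actual values of the gradient rather than subdifferentials. Nested bumps of this kind also occur in [BFKL, Ga, AFJ, FKK]. Finitely branching trees give $C^1$ functions, and countably branching trees give differentiable ones.

Sections 3–5 show that this construction produces every closed gradient range. This requires a separate argument. We study the sublevel sets of $f(x)-p\cdot x$ jointly in $(x,p)$, and prove that their relative homology splits over the components of the interior of the range. The argument uses only singular homology. It is inspired by microlocal sheaf theory [KS, Ta] and by the stability of persistent homology.

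Throughout, $\theta\in C_c^\infty(B(0,2))$ is a fixed function with $0\le\theta\le1$ and $\theta=1$ on $B(0,1)$.

## 2. Planting bumps along a tree

The first lemma is standard.

**Lemma 2.1.** *Let $W\subset\mathbb R^n$ be open and connected, with $0,q\in W$. Let $D$ be a closed ball of radius $r$. There is $\varphi\in C_c^\infty(\operatorname{int}D)$ such that $|\varphi|\le r$, $\nabla\varphi(\mathbb R^n)\subset W$, and $\nabla\varphi=q$ on some open ball contained in $D$.*

*Proof.* Rescaling $\varphi$ to $\lambda\varphi((\cdot-x_0)/\lambda)$ preserves its gradient range. So we may ignore the conditions involving $D$ and $r$, and ask only for compact support. Let $Q$ be the set of $q\in W$ for which such a function exists. Then $0\in Q$.

The function $\psi_v(x)=(v\cdot x)\theta(x)$ has gradient $v$ on $B(0,1)$, and $|\nabla\psi_v|\le C|v|$ for a constant $C$. Suppose $q\in Q$, $B(q,\eta)\subset W$ and $C|v|<\eta$. Add to $\varphi$ a rescaled copy of $\psi_v$ supported in the ball where $\nabla\varphi=q$. This shows that $q+v\in Q$. Hence $Q$ is open and relatively closed in $W$, so $Q=W$. ∎

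Let $T$ be a countable rooted tree with root $o$, and let $|v|$ denote the depth of a node $v$.

**Proposition 2.2.** *Let $\Omega$ be a connected open set containing $0$. Let the nodes of $T$ carry labels $p_v\in\Omega$, with $p_o=0$. Assume:*

$(*)$ *if $w$ is a child of $v\ne o$, then $p_v$ and $p_w$ are joined by a path in $\Omega$ of diameter less than $2^{-|v|}$.*

*Let $\Lambda$ be the set of limits of labels along infinite branches. Then there is a compactly supported differentiable function $f$ with*
$$\{p_v:v\in T\}\cup\Lambda\ \subset\ G_f\ \subset\ \Omega\cup\Lambda .$$
*If every node has finitely many children, then $f$ is $C^1$.*

*Proof.* **Construction.** Put $P_o=B(0,1)$. Suppose that $P_v=B(a_v,r_v)$ has been chosen, and list the children of $v$ as $w_1,w_2,\dots$. Let $D_{w_j}$ be the closed ball with centre $a_v+4^{-j}r_ve_1$ and radius $16^{-j}r_v$. These balls are disjoint, lie in $P_v\setminus\{a_v\}$, and can accumulate only at $a_v$. Moreover,
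$$\frac{\operatorname{rad}D_{w_j}}{\operatorname{dist}(a_v,D_{w_j})}=\frac1{4^j-1}.\tag{1}$$

Let $V_o=\Omega$. For $v\neq o$, let $V_v$ be the component of $\Omega\cap B(p_v,2^{-|v|})$ containing $p_v$. Every child $w$ of $v$ has $p_w\in V_v$. Lemma 2.1 gives $\varphi_w\in C_c^\infty(\operatorname{int}D_w)$ and an open ball $P_w\subset D_w$ such that
$$|\varphi_w|\le\operatorname{rad}D_w,\qquad p_v+\nabla\varphi_w(\mathbb R^n)\subset V_v,\qquad \nabla\varphi_w=p_w-p_v\ \text{ on }P_w .$$
This completes the recursion. Balls $D_w$ of equal depth are disjoint. Put $f_k=\sum_{|w|=k}\varphi_w$ for $k\ge1$.

**Differentiability.** Fix $k$. For $|v|\le k$, let $f_{k,v}$ be the sum of the $\varphi_w$ over the nodes $w$ of depth $k$ that equal $v$ or descend from $v$. We show by downward induction on $|v|$ that $f_{k,v}$ is differentiable and that its gradient can be computed term by term.

This is clear if $|v|=k$. Otherwise $f_{k,v}=\sum_jf_{k,w_j}$, and this sum is locally finite away from $a_v$. Its $j$-th term is supported in $D_{w_j}$ and bounded by $\operatorname{rad}D_{w_j}$. By (1), $f_{k,v}(x)=o(|x-a_v|)$ as $x\to a_v$. So its gradient at $a_v$ exists and is $0$, as is the gradient there of each term. This completes the induction.

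In particular, $f_k=f_{k,o}$ is differentiable. For $k\ge1$ we have $|f_k|\le16^{-k}$ and $|\nabla f_{k+1}|\le2^{-k}$. Hence $f=\sum_kf_k$ is differentiable, has compact support, and satisfies $\nabla f=\sum_w\nabla\varphi_w$. If $T$ is finitely branching, each $f_k$ is smooth, and so $f$ is $C^1$.

**The range.** For a given $x$, the nodes $w$ with $x\in D_w$ form a chain $v_1,v_2,\dots$ descending from $v_0=o$. If $x\in D_{v_{j+1}}$, then $x\in P_{v_j}$, so the sum for $\nabla f(x)$ telescopes.

- If the chain is empty, then $\nabla f(x)=0$.
- If it ends at $v_k$, then $\nabla f(x)=p_{v_{k-1}}+\nabla\varphi_{v_k}(x)\in\Omega$.
- If it is infinite, then $\nabla f(x)=\lim_k p_{v_k}\in\Lambda$.

In particular $\nabla f(a_v)=p_v$ for every $v$. Every infinite branch occurs for some $x$, since nested compact balls have a common point. ∎

**Proof of sufficiency in Theorem A.** Let $\Omega=\operatorname{int}K$, and let $F_k$ be the finite set given by property S for $\varepsilon=2^{-k}$. Take as nodes the sequences $(p_1,\dots,p_k)$ with $p_j\in F_j$ such that, for each $j<k$, the points $p_j$ and $p_{j+1}$ are joined in $\Omega$ by a path of diameter less than $2^{-j}$. Label such a node by $p_k$, and label the empty sequence by $0$.

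This tree is finitely branching and satisfies $(*)$. Choosing predecessors backwards shows that every point of every $F_k$ is a label. Proposition 2.2 gives a compactly supported $C^1$ function with $\bigcup_kF_k\subset G_f\subset K$. The set $G_f$ is compact and $\bigcup_kF_k$ is dense in $K$, so $G_f=K$. ∎

**Proof of Theorem B(2).** Write $A=h(\mathbb N^{\mathbb N})$ with $h$ continuous. Let $[m_1,\dots,m_j]$ be the set of sequences beginning with $m_1,\dots,m_j$. Take as nodes the sequences $((p_1,m_1),\dots,(p_k,m_k))$, with $p_j\in\Omega\cap\mathbb Q^n$ and $m_j\in\mathbb N$, that satisfy the path condition of the preceding proof and also
$$\operatorname{dist}\big(p_j,h([m_1,\dots,m_j])\big)<2^{-j}\qquad(j\le k).$$
Label such a node by $p_k$. Along an infinite branch, continuity of $h$ gives $p_k\to h(m_1,m_2,\dots)$. Thus $\Lambda\subset A$.

Conversely, let $p=h(m_1,m_2,\dots)$, and let $\gamma$ be a path reaching $p$ from $\Omega$. Let $V_k$ be the component of $\Omega\cap B(p,2^{-k-1})$ that contains $\gamma(t)$ for all $t<1$ close to $1$. Then $V_{k+1}\subset V_k$. Any choice of rational points $p_k\in V_k$ gives an infinite branch with limit $p$. Hence $\Lambda=A\supset\Omega$, and Proposition 2.2 gives $G_f=A$. ∎

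## 3. Sublevel sets of differentiable functions

Let $\mathcal G$ be the class of differentiable functions $g:\mathbb R^n\to\mathbb R$ with $m(g):=\inf|\nabla g|>0$.

**Theorem 3.1.** *If $g\in\mathcal G$ and $b\in\mathbb R$, then $\{g<b\}$ is nonempty and contractible.*

For $C^1$ functions this follows from the classical deformation lemma, and that case suffices for Theorems A and C. In general there need not be a continuous pseudo-gradient field, so we argue by induction on dimension. The simplex-by-simplex step below is a classical argument from the theory of local connectedness; compare [EW].

*Proof.* All maps in this proof are continuous. For $k\ge0$, consider two statements.

**$(L_k)$** For all $g\in\mathcal G$, $z\in\mathbb R^n$ and $\varepsilon>0$, there is $\delta>0$ such that every map $S^k\to\{g<g(z)\}\cap B(z,\delta)$ is null-homotopic in $\{g<g(z)\}\cap B(z,\varepsilon)$.

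**$(P_k)$** Let $g\in\mathcal G$, $b\in\mathbb R$ and $M>0$. Let $D$ be open, and let $\chi\in C_c^1(D)$ satisfy $0\le\chi\le M$ and $\sup|\nabla\chi|<m(g)$. Let $X$ be a compact polyhedron of dimension at most $k$, and let $Y\subset X$ be closed. Then every map $u_0:X\to D\cap\{g<b+\chi\}$ with $u_0(Y)\subset\{g<b\}$ is homotopic relative to $Y$, within
$$O:=D\cap\{g<b+M\},$$
to a map into $\{g<b\}$.

**Step 1: if $(L_j)$ holds for all $0\le j<k$, then $(P_k)$ holds.**

For $t\in[0,1]$ put $U_t=\{g-t\chi<b\}$, and note that $g-t\chi\in\mathcal G$. Let $I$ be the set of $t\in[0,1]$ for which $u_0$ is homotopic in $O$, relative to $Y$, to a map into $U_t$. Then $I$ is an interval containing $1$. By compactness of $X$, no positive element of $I$ is its minimum. Thus $s:=\inf I<1$. It suffices to prove $s\in I$, because this forces $s=0$.

Write $U=U_s$. For $t\ge s$ put
$$\Sigma_t=\{z\in\operatorname{supp}\chi:\ b+s\chi(z)\le g(z)\le b+t\chi(z)\},\qquad \Sigma=\Sigma_s .$$
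These compact sets decrease to $\Sigma$ as $t\downarrow s$, and $U_t\setminus U\subset\Sigma_t$. If $\Sigma$ is empty, then $U_t=U$ for $t>s$ close to $s$, and we are done. So assume $\Sigma\ne\emptyset$.

We have $\Sigma\subset O$ because $s<1$. We have $\Sigma\subset\overline U$ because $g-s\chi$ has nonzero gradient. Choose $\varepsilon_k>0$ with $B(z,\varepsilon_k)\subset O$ for all $z\in\Sigma$. Then choose $\varepsilon_k>\varepsilon_{k-1}>\dots>\varepsilon_0>0$ so that, for $1\le j\le k$ and $z\in\Sigma$,
$$\text{every map }S^{j-1}\to U\cap B(z,3\varepsilon_{j-1})\text{ is null-homotopic in }U\cap B(z,\varepsilon_j).\tag{2}$$
To do so, apply $(L_{j-1})$ to $g-s\chi$ at each $z\in\Sigma$ with $\varepsilon=\varepsilon_j/2$, obtaining $\delta_z\le\varepsilon_j/2$. Cover $\Sigma$ by finitely many balls $B(z_i,\delta_{z_i}/2)$, and take $3\varepsilon_{j-1}=\min_i\delta_{z_i}/2$.

Choose $t\in(s,1]$ so that $\Sigma_t$ lies in the open $\varepsilon_0/2$-neighbourhood of $\Sigma$. Let $u:X\to U_t$ witness that $t\in I$. Triangulate $X$ so finely that the image of each simplex has diameter less than $\varepsilon_0/2$, and each simplex meeting $Y$ is mapped into $U$.

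Call a closed simplex $\sigma$ *good* if $u(\sigma)\subset U$, and *bad* otherwise. The good simplices form a subcomplex containing $Y$. For each bad $\sigma$, choose $z_\sigma\in\Sigma$ with $u(\sigma)\subset B(z_\sigma,\varepsilon_0)$.

Set $v=u$ on the good simplices. We extend $v$ over the bad $j$-simplices, by induction on $j$, so that
$$v(\sigma)\subset U\cap B(z_\sigma,\varepsilon_j).$$
For $j=0$ this is possible since $z_\sigma\in\overline U$. Let $j\ge1$. A good face of $\sigma$ is mapped into $U\cap B(z_\sigma,\varepsilon_0)$. A bad proper face $\tau$ is mapped into $U\cap B(z_\tau,\varepsilon_{j-1})$, and $|z_\tau-z_\sigma|<2\varepsilon_0$. Hence $v(\partial\sigma)\subset U\cap B(z_\sigma,3\varepsilon_{j-1})$, and (2) gives the extension.

On a bad simplex $\sigma$, both $u$ and $v$ take values in the ball $B(z_\sigma,\varepsilon_k)\subset O$. Therefore the linear homotopy from $u$ to $v$ stays in $O$ and fixes $Y$. Since $v(X)\subset U$, we get $s\in I$.

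**Step 2: $(P_k)$ implies $(L_k)$.**

We may assume $z=0$ and $g(0)=0$. Let $q=\nabla g(0)$, and fix $\kappa>0$ with $\kappa\sup|\nabla\theta|<m(g)$. By differentiability at $0$, there is $0<\delta<\varepsilon/2$ such that
$$|g(x)-q\cdot x|\le\kappa\delta/2\qquad\text{on }D:=B(0,2\delta).$$
Apply $(P_k)$ with $M=\kappa\delta$, $b=-M$, $\chi=M\theta(\cdot/\delta)$ and $Y=\emptyset$. Every map $S^k\to\{g<0\}\cap B(0,\delta)$ is then homotopic in $D\cap\{g<0\}$ to a map into $D\cap\{g<-M\}$. Now
$$D\cap\{g<-M\}\ \subset\ D\cap\{q\cdot x<-M/2\}\ \subset\ D\cap\{g<0\},$$
and the middle set is convex. This proves $(L_k)$.

**Step 3: conclusion.**

By induction, $(P_k)$ holds for all $k\ge0$. Take a map $S^{k-1}\to\{g<b\}$, where $S^{-1}=\emptyset$. Extend it to a map $u_0$ from the closed $k$-disc into $\mathbb R^n$, and choose $M>0$ with $g\circ u_0<b+M$. Apply $(P_k)$ with $D=\mathbb R^n$, $Y=S^{k-1}$ and $\chi=M\theta(\cdot/\lambda)$ for large $\lambda$. We obtain an extension with values in $\{g<b\}$.

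So this open set is nonempty and weakly contractible. By Whitehead's theorem it is contractible. ∎

## 4. A splitting theorem

In Sections 4 and 5, $f$ is a differentiable bump with $\operatorname{supp}f\subset B(0,R)$. Put
$$K=\overline{G_f},\qquad\Omega=\operatorname{int}K,\qquad\rho=\frac{\|f\|_\infty}{2R},\qquad\mu(t)=\sup_{|x-y|\le t}|f(x)-f(y)|.$$
If $|p|<\rho$, then $|f(x)-p\cdot x|$ is less than $\|f\|_\infty/2$ on $\partial B(0,R)$ and exceeds this value somewhere inside. So $f(x)-p\cdot x$ has an interior extremum. Thus
$$B(0,\rho)\subset G_f,\qquad\text{and in particular } 0\in\Omega.\tag{3}$$

For $\delta>0$, define the open set
$$N_\delta=\bigcup_{q\notin K}B(q,\delta)=\{p: B(p,\delta)\not\subset K\}.$$
It contains $\mathbb R^n\setminus\Omega$.

Fix $a\in\mathbb R^n$. For an open set $P\subset\mathbb R^n$ and $s\ge0$, define
$$F_a(x,p)=f(x)-f(a)-p\cdot(x-a),$$
$$E_a(P,s)=\{(x,p)\in\mathbb R^n\times P:\ F_a(x,p)<-s\},$$
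$$\mathcal H_a(P,s)=H_*\big(\mathbb R^n\times P,\ E_a(P,s);\ \mathbb Z\big).$$
Inclusion induces a map $\mathcal H_a(P,s)\to\mathcal H_a(P',s')$ whenever $P\subset P'$ and $s\ge s'$. We call $s$ the *level*. We use three standard properties of singular homology [Ha].

- **Additivity.** $\mathcal H_a(\cdot,s)$ takes disjoint unions of open sets to direct sums.
- **Mayer–Vietoris.** For open sets $P_1,P_2$ there is an exact sequence, natural in $s$, in which $\partial$ lowers the dimension by one:
$$\cdots\to\mathcal H_a(P_1\cap P_2,s)\to\mathcal H_a(P_1,s)\oplus\mathcal H_a(P_2,s)\to\mathcal H_a(P_1\cup P_2,s)\xrightarrow{\ \partial\ }\mathcal H_a(P_1\cap P_2,s)\to\cdots$$
- **Continuity.** $\mathcal H_a(P,s)=\varinjlim_{t\downarrow s}\mathcal H_a(P,t)$, because singular chains have compact support.

**Lemma 4.1.** *Let $0<\delta\le\rho/4$, and put*
$$\Delta_a(\delta)=2^{n+1}\big(\mu(4R\delta/\rho)+2\delta|a|\big).$$
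*For every open $P\subset N_\delta$ and every $s\ge0$, the map $\mathcal H_a(P,s+\Delta_a(\delta))\to\mathcal H_a(P,s)$ is zero.*

*Proof.* Put $\eta=\mu(4R\delta/\rho)+2\delta|a|$.

**Small sets.** First suppose that $P\subset B(q,2\delta)$ for some $q\notin K$. By (3), $|q|\ge\rho$. For $p\in P$ define a linear map by
$$A_px=x+\frac{(p-q)\cdot x}{|q|^2}\,q .$$
Then $q\cdot A_px=p\cdot x$ and $\|A_p-I\|\le2\delta/\rho\le1/2$.

If $|x|\ge2R$, then $f(x)=f(A_px)=0$. Otherwise $|A_px-x|\le4R\delta/\rho$. In both cases,
$$|F_a(x,p)-F_a(A_px,q)|=|f(x)-f(A_px)+(p-q)\cdot a|\le\eta .$$
Hence the set $E'=\{(x,p)\in\mathbb R^n\times P: F_a(A_px,q)<-s-\eta\}$ satisfies
$$E_a(P,s+2\eta)\subset E'\subset E_a(P,s).$$

The homeomorphism $(x,p)\mapsto(A_px,p)$ of $\mathbb R^n\times P$ carries $E'$ onto $S\times P$, where $S=\{y:F_a(y,q)<-s-\eta\}$. Since $q\notin K$, the function $F_a(\cdot,q)$ belongs to $\mathcal G$. By Theorem 3.1, $S$ is nonempty and contractible. Thus $H_*(\mathbb R^n\times P,E')=0$, and so
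$$\mathcal H_a(P,s+2\eta)\to\mathcal H_a(P,s)\quad\text{is zero for all }s\ge0.\tag{4}$$
By additivity, (4) also holds for any disjoint union of such small open sets.

**General sets.** Let $h=\delta/(2\sqrt n)$. The open cubes $h(m+(-1,1)^n)$, $m\in\mathbb Z^n$, cover $\mathbb R^n$ and have diameter $\delta$. Sort them into $2^n$ families according to $m$ modulo $2$. Cubes in the same family are disjoint. Each cube meeting $N_\delta$ lies in a ball $B(q,2\delta)$ with $q\notin K$.

Let $P_j$ be the part of $P$ covered by the $j$-th family. Then (4) holds for every open subset of $P_j$. Put $Q_j=P_1\cup\dots\cup P_j$. We claim that $\mathcal H_a(Q_j,s+2j\eta)\to\mathcal H_a(Q_j,s)$ is zero.

The case $j=1$ is (4). Let $j\ge2$ and $\xi\in\mathcal H_a(Q_j,s+2j\eta)$. By (4) for $Q_{j-1}\cap P_j$, the class $\partial\xi$ vanishes at level $s+2(j-1)\eta$. At that level, $\xi$ is therefore a sum of classes coming from $Q_{j-1}$ and from $P_j$. Both vanish at level $s$, by the induction hypothesis and by (4). This proves the claim, and $j=2^n$ gives the lemma. ∎

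**Theorem 4.2.** *For every open $P\subset\mathbb R^n$ and every $s\ge0$, the inclusions induce an isomorphism*
$$\bigoplus_V\mathcal H_a(V,s)\ \xrightarrow{\ \cong\ }\ \mathcal H_a(P,s),$$
*where $V$ runs over the components of $P\cap\Omega$.*

*Proof.* Put $P_1=P\cap\Omega$. By additivity, it suffices to show that $\mathcal H_a(P_1,s)\to\mathcal H_a(P,s)$ is bijective. For any $\delta>0$ we have $P=P_1\cup P_2$, where $P_2=P\cap N_\delta$. Also $\Delta_a(\delta)\to0$ as $\delta\to0$, since $f$ is uniformly continuous.

*Surjectivity.* By continuity, a given class comes from some $\xi\in\mathcal H_a(P,t)$ with $t>s$. Choose $\delta\le\rho/4$ with $2\Delta_a(\delta)\le t-s$. By Lemma 4.1 for $P_1\cap P_2$, the class $\partial\xi$ vanishes at level $(s+t)/2$. At that level, $\xi$ is a sum of classes from $P_1$ and $P_2$. By Lemma 4.1 for $P_2$, the second summand vanishes at level $s$.

*Injectivity.* Suppose that $\beta\in\mathcal H_a(P_1,s)$ maps to zero. By continuity, for some $t>s$ it comes from a class $\beta'\in\mathcal H_a(P_1,t)$ that maps to zero in $\mathcal H_a(P,t)$. Choose $\delta\le\rho/4$ with $\Delta_a(\delta)\le t-s$. By exactness applied to $(\beta',0)$, the class $\beta'$ comes from $\mathcal H_a(P_1\cap P_2,t)$. Lemma 4.1 now gives $\beta=0$. ∎

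These splittings are induced by inclusions, so they are compatible with enlarging $P$ and with lowering $s$.

## 5. The necessary conditions

### 5.1. A nonzero class attached to each point

Since $F_a(a,p)=0$, the projection $(x,p)\mapsto x$ maps $E_a(P,0)$ into $\mathbb R^n\setminus\{a\}$. It induces a homomorphism, compatible with enlarging $P$,
$$\deg_a:\ H_n\big(\mathbb R^n\times P,E_a(P,0)\big)\to H_n(\mathbb R^n,\mathbb R^n\setminus\{a\})=\mathbb Z .$$

Let $p=\nabla f(a)$. Call a pair $(\ell,\lambda)$ of positive numbers *admissible* if
$$|f(a+h)-f(a)-p\cdot h|<\lambda|h|\qquad\text{for }0<|h|\le\ell .$$
By differentiability, for each $\lambda>0$ the pair is admissible for all small $\ell$. For an admissible pair, define
$$c_{\ell,\lambda}(u)=(a+\ell u,\ p+\lambda u),\qquad |u|\le1 .$$
For $|u|=1$ we have
$$F_a(c_{\ell,\lambda}(u))=f(a+\ell u)-f(a)-\ell\,p\cdot u-\lambda\ell<0.\tag{5}$$
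So if $\lambda<r$, the disc $c_{\ell,\lambda}$ defines an $n$-dimensional class
$$\gamma_a(r)\in\mathcal H_a(B(p,r),0),\qquad \deg_a\gamma_a(r)=1 .$$

Admissibility is preserved when $\ell$ decreases or $\lambda$ increases. Hence any two admissible pairs with $\lambda<r$ are connected through such pairs, and $\gamma_a(r)$ does not depend on the choice. In particular, $\gamma_a(r)$ maps to $\gamma_a(r')$ when $r<r'$.

### 5.2. Proof of Theorem B(1)

We know from (3) that $0\in\Omega$.

**Accessibility.** Let $p=\nabla f(a)$. By Theorem 4.2, the class $\gamma_a(1/k)$ has one coordinate for each component of $\Omega\cap B(p,1/k)$. Since $\gamma_a(1)\ne0$, it has a nonzero coordinate at some component $V_1$.

Suppose $\gamma_a(1/k)$ has a nonzero coordinate at $V_k$. That coordinate is the sum of the images of the coordinates of $\gamma_a(1/(k+1))$ at the components contained in $V_k$. So one of these components, $V_{k+1}$, carries a nonzero coordinate.

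We obtain nonempty connected open sets $V_1\supset V_2\supset\cdots$ with $V_k\subset\Omega\cap B(p,1/k)$. Choose $p_k\in V_k$, and join $p_k$ to $p_{k+1}$ inside $V_k$. The concatenation is a path in $\Omega$ converging to $p$.

**Connectedness.** Fix $a$. The projection $E_a(\mathbb R^n,0)\to\mathbb R^n\setminus\{a\}$ has open half-spaces as fibres. It also has the continuous section
$$x\mapsto\Big(x,\ \frac{f(x)-f(a)+1}{|x-a|^2}\,(x-a)\Big).$$
Linear interpolation in the fibres shows that it is a homotopy equivalence. By the five lemma, $\deg_a$ is an isomorphism for $P=\mathbb R^n$. Theorem 4.2 therefore gives
$$\bigoplus_{V\text{ component of }\Omega}H_n\big(\mathbb R^n\times V,E_a(V,0)\big)\ \cong\ \mathbb Z .$$
The group $\mathbb Z$ is indecomposable, so exactly one summand is nonzero. Call the corresponding component $V(a)$.

We claim that $V(a)$ is locally constant in $a$. Write $V=V(a)$. Choose a singular $n$-chain $c$ in $\mathbb R^n\times V$ whose boundary is supported in a compact set $C\subset E_a(V,0)$ and which has $\deg_a[c]=1$. By compactness and continuity, there is an open ball $B'$ around $a$ such that $C\subset E_b(V,0)$ for all $b\in B'$. In particular, the projection of $C$ misses $B'$. The map
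$$H_n(\mathbb R^n,\mathbb R^n\setminus B')\to H_n(\mathbb R^n,\mathbb R^n\setminus\{b\})$$
is an isomorphism for each $b\in B'$. Hence $\deg_b[c]\ne0$, and so $V(b)=V$ for all $b\in B'$.

Since $\mathbb R^n$ is connected, $V(a)$ is a single component $V_*$ independent of $a$.

Finally, let $V$ be any component of $\Omega$. It is a nonempty open subset of $\overline{G_f}$, so it contains a ball $B(\nabla f(a),r)$ for some $a$ and $r$. The image of $\gamma_a(r)$ in $\mathcal H_a(V,0)$ has $\deg_a=1$. Therefore $V=V(a)=V_*$, and $\Omega$ is connected. ∎

The last two assertions of Theorem B follow from part (1), and from part (2) applied with $A=K$ and with $A=\Omega$ respectively.

### 5.3. Necessity in Theorem A

Now let $f$ be $C^1$. Then $K=G_f$ is compact. Put $L=\max|\nabla f|$, so that $L\ge\rho$ by (3).

**Proposition 5.1.** *Let $r,\ell>0$ be such that $|\nabla f(x)-\nabla f(y)|\le r/4$ whenever $|x-y|\le\ell$. Put*
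$$\delta=\min\Big\{\frac\rho4,\ \frac{\rho\,r\,\ell}{2^{n+7}RL}\Big\}.$$
*Then every $p\in\Omega$ can be joined, by a path in $\Omega\cap B(p,r)$, to a point $p'$ with $B(p',\delta)\subset\Omega$.*

*Proof.* Write $p=\nabla f(a)$ with $|a|\le R$. Let $V$ be the component of $\Omega\cap B(p,r)$ containing $p$. It contains $B(p,r')$ for some $r'<r$, and $\gamma_a(r)$ is the image of $\gamma_a(r')$. So the nonzero class $\gamma_a(r)$ lies in the summand $\mathcal H_a(V,0)$.

The pair $(\ell,r/2)$ is admissible, and for this pair the expression in (5) is at most $-r\ell/4$. Hence $\gamma_a(r)$ comes from $\mathcal H_a(B(p,r),s)$, where $s=r\ell/8$. The splitting of Theorem 4.2 is compatible with lowering the level. Therefore
$$\mathcal H_a(V,s)\to\mathcal H_a(V,0)\quad\text{is nonzero.}$$

On the other hand, $\mu(t)\le Lt$, $|a|\le R$ and $\rho\le L$ give
$$\Delta_a(\delta)\le2^{n+1}\Big(\frac{4RL\delta}\rho+2R\delta\Big)\le\frac{12\cdot2^nRL\,\delta}{\rho}\le s .$$
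By Lemma 4.1, $V\not\subset N_\delta$. Any $p'\in V\setminus N_\delta$ satisfies $B(p',\delta)\subset K$, and hence $B(p',\delta)\subset\Omega$. ∎

**End of the proof of Theorem A.** By Theorem B(1), $\Omega$ is connected, contains $0$, and is dense in $K$. It remains to prove property S.

Given $\varepsilon>0$, put $r=\varepsilon/4$. Since $\nabla f$ is uniformly continuous, Proposition 5.1 applies with some $\ell$. Decrease the resulting $\delta$ so that $\delta\le r$. The set $C=\{p':B(p',\delta)\subset\Omega\}$ is bounded. So there is a finite set $F\subset C$ such that each point of $C$ is at distance less than $\delta$ from $F$.

Join $p\in\Omega$ to some $p'\in C$ inside $\Omega\cap B(p,r)$. Then join $p'$ to a point of $F$ by a segment in $B(p',\delta)$. The whole path lies in $\Omega\cap B(p,2r)$, so its diameter is less than $\varepsilon$. ∎

### 5.4. Proof of Theorem C

Let $M$ be the $\alpha$-Hölder constant of $\nabla f$. Given $p\in G_f$ and $0<r\le1$, choose $p_1\in\Omega\cap B(p,r/3)$. Apply Proposition 5.1 at $p_1$, with $r/3$ in place of $r$ and with $\ell=(r/(12M))^{1/\alpha}$. The ball $B(p',\min\{\delta,r/3\})$ lies in $G_f\cap B(p,r)$. Its radius is at least $c\,r^{1+1/\alpha}$, where $c>0$ depends only on $f$ and $\alpha$.

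For sharpness, let $n\ge2$ and let $m\ge1$ be an integer. Choose

- $\varphi\in C_c^{1,\alpha}(\mathbb R)$ with $\varphi(0)=0$, $\varphi'(t)=1-|t|^\alpha$ near $0$, and $\varphi'(t)<1$ for $t\ne0$;
- $\psi\in C_c^\infty(\mathbb R^{n-1})$ with $\psi(y)=1-|y|^{2m}$ near $0$, and $0\le\psi(y)<1$ for $y\ne0$.

Put $f(t,y)=\varphi(t)\psi(y)$. Its gradient equals $e_1$ at the origin and nowhere else. Suppose $|\nabla f(t,y)-e_1|<r$ with $r$ small. By compactness, $(t,y)$ is close to the origin, so
$$(1-|t|^\alpha)(1-|y|^{2m})>1-r .$$
Thus $|t|^\alpha<r$ and $|y|^{2m}<r$, and therefore
$$|\nabla_yf(t,y)|\le2m\,|t|\,|y|^{2m-1}\le2m\,r^{1+\frac1\alpha-\frac1{2m}}.$$
So $G_f\cap B(e_1,r)$ contains no ball of radius larger than the right-hand side. Since $m$ is arbitrary, no exponent smaller than $1+1/\alpha$ works for all $C^{1,\alpha}$ bumps. ∎
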